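\documentclass[oribibl,envcountsame,envcountsect]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{listings}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CS}{\mathcal{P}}
\newcommand{\dn}[1]{(-\infty,#1]}
\newcommand{\up}[1]{[#1,+\infty)}
\newcommand{\op}[1]{\textup{\textsf{#1}}}
\newcommand{\mulp}{\mathsf{mul}_{+}}
\newcommand{\mulm}{\mathsf{mul}_{-}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PosSLP}{\mathrm{PosSLP}}

\begin{document}
\pagestyle{plain}

\title{Interval Analysis with Full Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Leroux and Sutre solve interval constraints with addition and multiplication in
cubic time, provided that every intersection has a constant operand. They ask
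whether polynomial time is possible without this proviso. We determine the
complexity of the unrestricted problem. Without multiplication of variables,
checking a bound on the least solution is $\NP$-complete, even when a single
addition involves two variables. With multiplication it is
$\NP^{\PosSLP}$-complete. On the positive side, the cubic bound extends to
$O(4^kn^3)$ for systems with at most $k$ intersections of variables per strongly
connected component, and the exponent must be linear in $k$ under the Exponential
Time Hypothesis. Finally, we classify every subset of the interval operations as
either polynomial or $\NP$-hard.
\end{abstract}

\section{Introduction}

Interval analysis~\cite{CC77} bounds the values of the numerical variables of a
program. It turns the program into a system of constraints over intervals, and the
best bounds that the analysis can deliver form the least solution of this system.
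Plain iteration may take forever to reach that solution, and widening may overshoot
it. One would therefore like to compute it exactly and quickly.

\smallskip

Leroux and Sutre~\cite{LS07} do so with a cubic number of arithmetic operations.
They allow arbitrary sums and products, but an interval may only be intersected with
a constant. This covers a test such as $x\leq 100$ and leaves out a test such as
$x\leq y$. Systems with \emph{full} intersection can be solved by strategy
iteration~\cite{GS07}, and it is left open in~\cite{LS07} whether they can be solved
in polynomial time.

\smallskip

Such systems can express energy games, so a positive answer would solve mean-payoff
games in polynomial time. That obstacle has just been removed: mean-payoff games are
now known to be in $\PT$, by an algorithm due to OpenAI and refined by
Comin~\cite{Com26}. We show that interval constraints are nevertheless intractable.

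\paragraph{Our contribution. }
We answer the question of~\cite{LS07} negatively, under standard assumptions, and we
give the exact complexity. Call \emph{safety} the problem of deciding whether the
least solution keeps a given variable inside a given interval. With addition and full
intersection, safety is $\NP$-complete and computing the least solution is
$\FP^{\NP}$-complete. With multiplication as well, safety is
$\NP^{\PosSLP}$-complete. So a polynomial algorithm in the bit model would give
$\PT=\NP$, and one in the unit-cost model of~\cite{LS07} would give
$\PT^{\PosSLP}=\NP^{\PosSLP}$.

\smallskip

The idea is to run a non-monotonic computation inside a monotonic loop. We store a
quantity $\varphi$ as the pair $(t+\varphi,\,t-\varphi)$, where $t$ is the loop
variable. Negation then becomes a swap, and the input $\varphi=t$ costs one doubling.
This lets us build a loop that increments $t$ until the digits of $t$ satisfy a given
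formula. Products need a second idea, because they replace the offset $t$ by a huge
multiple of $t$. We bring the offset back to $t$ one digit at a time.

\smallskip

We then extend the cubic-time theorem. A system of size $n$ with at most $k$
intersections of variables in each strongly connected component is solved with
$O(4^kn^3)$ operations. The case $k=0$ contains the theorem of~\cite{LS07}, and our
reduction shows that $4^k$ cannot be replaced by $2^{o(k)}$ under the Exponential
Time Hypothesis. We also treat every subset of the operations. There are three
maximal polynomial fragments: the one of~\cite{LS07}, and two that allow full
intersection. All other subsets are $\NP$-hard.

\paragraph{Related work. }
Su and Wagner~\cite{SW04} gave a polynomial algorithm for affine constraints with
constant intersections. The class of~\cite{LS07} is larger, and a second cubic
algorithm for it appears in~\cite{GLR09}. For full intersection, Costan et
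al.~\cite{CGGMP05} iterate over choices of one argument for each minimum; our $4^k$
algorithm is an exhaustive form of their method. Gawlitza and Seidl~\cite{GS07}
choose arguments of maxima and always reach the least solution. This approach was
recently revisited by Monniaux and Seidl~\cite{MS26}. We know of no earlier
$\NP$-hardness result for these systems.

Hardness is known for richer problems. Bound propagation for linear inequalities over
the integers is $\NP$-complete~\cite{BKNV11}. There the propagators divide and round,
and the problem is polynomial without rounding. Template invariants are hard for the
second level of the polynomial hierarchy when whole loop-free fragments are abstracted
optimally~\cite{GM12}; a single transfer function is then already $\NP$-hard to
evaluate. The existence of a real solution to linear \emph{equations} with minima and
maxima is $\NP$-complete~\cite{CLSS25}, but this is not a question about least
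solutions.

Two ingredients of our reductions have precedents. The function that maps $t$ to $t$
or $t+1$, according to whether $t$ satisfies a formula, is used in~\cite{EPRY20} to
show that least fix-points of monotonic functions given by Boolean circuits are
$\NP$-hard. Our task is to build this function from interval operations alone.
Carrying a value together with its negation is the double-rail technique for monotone
Boolean circuits~\cite{Gol77}.

\paragraph{Outline. }
Section~2 fixes the definitions and describes the endpoints of least solutions.
Section~3 constructs monotonic circuits over the integers. Section~4 transfers them to
intervals, presents the algorithms and proves the main theorems. Section~5 lists what
remains open. Two proofs are sketched in the text and given in full in the appendix.

\section{Constraint Systems over Intervals}

\subsection{Intervals, constraints and solutions}

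An \emph{interval} is a set $\{x\in\Z \mid a\leq x\leq b\}$ with
$a,b\in\Z\cup\{-\infty,+\infty\}$. Intervals form a complete lattice under inclusion
$\sqsubseteq$. The meet $\sqcap$ is intersection, and the join $\sqcup$ is the least
interval containing the union. The \emph{endpoints} of an interval are its least and
greatest elements, when they exist; so endpoints are always integers. The intervals
$-I$ and $I+J$ are defined elementwise, and $I\cdot J$ is the least interval
containing all products $ab$ with $a\in I$ and $b\in J$. On integers, $\wedge$ and
$\vee$ denote minimum and maximum.

\medskip

A \emph{constraint system} $\CS=(\X,C)$ has a finite set $\X$ of variables and a
finite set $C$ of constraints of the following kinds, where $I$ is a constant interval
and $X,Y,Z$ are variables, not necessarily distinct:
\[
\begin{array}{l@{\ \ }l@{\qquad}l@{\ \ }l@{\qquad}l@{\ \ }l}
\op{const} & X\sqsupseteq I     & \op{copy}  & X\sqsupseteq Y        & \op{neg}   & X\sqsupseteq -Y\\
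\op{shift} & X\sqsupseteq Y+I   & \op{scale} & X\sqsupseteq I\cdot Y & \op{guard} & X\sqsupseteq Y\sqcap I\\
\op{add}   & X\sqsupseteq Y+Z   & \op{mul}   & X\sqsupseteq Y\cdot Z & \op{meet}  & X\sqsupseteq Y\sqcap Z
\end{array}
\]
We call $X$ the \emph{output} of the constraint. The second row reduces to the third by
\emph{naming} the constant: use a fresh variable $Z$ whose only constraint is
$Z\sqsupseteq I$. A \emph{valuation} maps variables to intervals, and it is a
\emph{solution} if it satisfies every constraint. All operations are monotonic, so there
is a least solution. We write it $\Lambda$, or $\Lambda_C$ when the set of constraints
matters.

The \emph{size} of $\CS$ is $n=|\X|+|C|$. Its \emph{dependency graph} has an edge from
each operand variable of a constraint to the output of that constraint. The
\emph{width} of $\CS$ is the maximum, over the strongly connected components (SCCs) of
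this graph, of the number of \op{meet} constraints whose three variables all lie in the
component.

\subsection{Cost models}

An \emph{operation} is an addition, subtraction, multiplication or comparison of
integers, or a step of bookkeeping. Counting operations is the unit-cost model
of~\cite{LS07}. \emph{Time} and complexity classes refer to Turing machines, with
constants written in binary.

\begin{theorem}[Leroux and Sutre~\cite{LS07}]\label{thm:LS}
The least solution of a system of size $n$ without \op{meet} can be computed with
$O(n^3)$ operations.
\end{theorem}

The \emph{safety problem} asks, given $\CS$, a variable $X$ and an interval $I$, whether
$\Lambda(X)\sqsubseteq I$. Equivalently, it asks whether some solution $\rho$ has
$\rho(X)\sqsubseteq I$.

A \emph{straight-line program} (SLP) computes an integer from $1$ by a sequence of
additions, subtractions and multiplications. $\PosSLP$ is the problem of deciding
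whether this integer is positive. Polynomially many operations can be simulated in
$\PT^{\PosSLP}$, by storing each integer as an SLP~\cite{ABKM09}.

\subsection{Endpoints of the least solution}

\begin{lemma}\label{lem:ends}
Let all constant operands be named. The at most $2|\X|$ endpoints of the intervals
$\Lambda(X)$ can be listed so that each of them is
\begin{enumerate}
\item[$i)$] zero, or an endpoint of a constant, or
\item[$ii)$] $a$ or $-a$ for an earlier endpoint $a$, or
\item[$iii)$] a sum $a+b$ or a nonzero product $ab$, where $a$ and $b$ are earlier
endpoints of the two operands of an \op{add} or a \op{mul} constraint, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(Sketch; see Appendix~\ref{app:ends}).} Order the endpoints by the step at which
Kleene iteration first reaches them. An endpoint can only be produced from endpoints,
since otherwise it could be pushed further.
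\qed
\end{proof}

Suppose the original system has no \op{mul}. Then one factor of each product in $iii)$
is an endpoint of a constant, so all endpoints of $\Lambda$ have polynomial bit length.

\section{Integer Circuits}

A \emph{circuit} is an acyclic network of gates with one integer input $t$. We identify
each gate with the function of $t$ that it computes. A circuit is \emph{monotonic} if
its gates are constants $c$ or have one of the forms
\[
y\wedge z,\qquad y\vee z,\qquad y+c,\qquad y+z,\qquad \mulp(y,z),\qquad \mulm(y,z),
\]
where, as in~\cite{LS07}, $\mulp(y,z)=(y\vee0)(z\vee0)$ and
$\mulm(y,z)=-(y\wedge0)(z\wedge0)$. Constants and gates of the first three forms are
called \emph{basic}.

Throughout this section $m\geq1$ and $D=\{0,\ldots,2^m-1\}$. We identify $t\in D$ with
its binary digits $b_0,\ldots,b_{m-1}$, where $t=\sum_i b_i2^i$.

\subsection{Additive circuits}

A \emph{folding circuit} is made of basic gates and negations $-y$. It need not compute
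a monotonic function.

\begin{lemma}\label{lem:rails}
From a folding circuit with $s$ gates, one can construct a monotonic circuit with $O(s)$
gates that computes $t+\varphi$ and $t-\varphi$ for every gate $\varphi$ of the former.
Its only non-basic gate is $t+t$.
\end{lemma}
\begin{proof}
Write $\varphi^+=t+\varphi$ and $\varphi^-=t-\varphi$. For the input, $t^+=t+t$ and
$t^-=0$. For a constant, $c^\pm=t\pm c$. The other gates are handled by the identities
\begin{align*}
(-\varphi)^\pm&=\varphi^\mp, &
(\varphi\wedge\psi)^+&=\varphi^+\wedge\psi^+, &
(\varphi\vee\psi)^+&=\varphi^+\vee\psi^+,\\
(\varphi+c)^\pm&=\varphi^\pm\pm c, &
(\varphi\wedge\psi)^-&=\varphi^-\vee\psi^-, &
(\varphi\vee\psi)^-&=\varphi^-\wedge\psi^-,
\end{align*}
whose right-hand sides use basic gates only.
\qed
\end{proof}

\begin{example}
For $\varphi=|t-3|=(t-3)\vee(3-t)$, the construction gives $t+\varphi=(2t-3)\vee3$ and
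$t-\varphi=3\wedge(2t-3)$.
\end{example}

On the values $0$ and $1$, the functions $y\wedge z$, $y\vee z$ and $1-y$ are the Boolean
connectives. So folding circuits simulate Boolean circuits with constant overhead. They
can also read the digits of their input.

\begin{lemma}\label{lem:digits}
There is a folding circuit with $O(m)$ gates that computes $b_0,\ldots,b_{m-1}$ for all
$t\in D$.
\end{lemma}
\begin{proof}
Put $r_m=t$ and $b_m=0$. For $i=m-1,\ldots,0$ define
\[
\gamma_i=\bigl((r_{i+1}-2^i+1)\vee0\bigr)\wedge1,
\qquad
r_i=r_{i+1}\wedge(2^{i+1}-1-r_{i+1}).
\]
We claim that $r_i$ is the $i$-digit number with digits $b_j\oplus b_i$ for $j<i$. This
holds for $i=m$. If it holds for $i+1$, then $\gamma_i$ is the top digit of $r_{i+1}$, so
$\gamma_i=b_i\oplus b_{i+1}$. The number $r_i$ equals $r_{i+1}$ if $\gamma_i=0$, and it is
the digitwise complement of $r_{i+1}$ if $\gamma_i=1$. In both cases its top digit is $0$
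and its other digits are $b_j\oplus b_{i+1}\oplus\gamma_i=b_j\oplus b_i$. This proves the
claim. The digits are now given by $b_i=\gamma_i\oplus b_{i+1}$.
\qed
\end{proof}

\begin{proposition}\label{prop:bool}
From a Boolean circuit $\psi$ with $m$ inputs and $s$ gates, one can construct in
polynomial time a monotonic circuit $g$ with $O(m+s)$ gates such that
\[
g(t)=t+1-\psi(t)\quad\text{for }t\in D,
\qquad\qquad
g(t)>t\quad\text{for }t\geq2^m.
\]
Its only non-basic gate is $t+t$.
\end{proposition}
\begin{proof}
Feed the digit gates of Lemma~\ref{lem:digits} into $\psi$, and append the gate
$\varphi=(1-\psi)\vee(t-2^m+1)$. In this folding circuit, $\varphi=1-\psi$ on $D$ and
$\varphi\geq1$ for $t\geq2^m$. Take $g=t+\varphi$ from Lemma~\ref{lem:rails}.
\qed
\end{proof}

Basic gates can even divide. We will need this for multiplication.

\begin{lemma}\label{lem:half}
There is a circuit with $O(m)$ basic gates that computes $\lfloor t/2\rfloor$ for all
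$t\in D$.
\end{lemma}
\begin{proof}
Put $u_m=t$ and $v_m=0$. For $i=m-1,\ldots,1$, let $u_i$ be the maximum and $v_i$ the
minimum of $u_{i+1}-2^{i-1}$ and $v_{i+1}+2^{i-1}$. The sum $u_i+v_i$ remains equal to
$t$, and $u_i-v_i=|u_{i+1}-v_{i+1}-2^i|$. By induction $0\leq u_i-v_i\leq2^i$. Hence
$u_1-v_1\in\{0,1,2\}$, and in each case $\lfloor t/2\rfloor=v_1\vee(u_1-1)$.
\qed
\end{proof}

\begin{remark}
This lemma gives an unconditional lower bound for the strategy iteration of~\cite{GS07}
on integer systems. Compute $g(t)=\lfloor(2t+2)/2\rfloor=t+1$ on $D$ with one doubling
followed by $O(m)$ basic gates, and consider the inequalities $t\geq0$ and $t\geq g(t)$.
A strategy $\sigma$ keeps one argument of each maximum. It leaves a function
$g^\sigma\leq g$ of the form $g^\sigma(x)=c\wedge(2x+a)$ with
$a,c\in\Z\cup\{+\infty\}$. Suppose that $t,t+1\in D$ and $g^\sigma(t)>t$. Then
$2(t+1)+a\geq t+3>g(t+1)$, which forces $c\leq t+2$. So one strategy raises $t$ by at most
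$2$, and $\Omega(2^m)$ rounds are needed \emph{whatever the improvement rule}. A bound of
this kind was known for the succinct systems of~\cite{GM12}.
\end{remark}

\subsection{Circuits with multiplication}

An \emph{arithmetic circuit} has the digits $b_0,\ldots,b_{m-1}$ as inputs, the constants
$0$ and $1$, and gates $-y$, $y+z$, $yz$, $y\wedge z$ and $y\vee z$. We view its gates as
functions on $D$. The monotonic circuits in this subsection have very large constants,
which are given by SLPs.

\begin{lemma}\label{lem:prod}
From an arithmetic circuit with output $\chi$, one can construct in polynomial time an
SLP for an integer $K\geq1$ and a monotonic circuit that computes $Kt+\chi$ on $D$.
\end{lemma}
\begin{proof}
Say that $\varphi\colon D\to\Z$ is \emph{$K$-represented} if $|\varphi|\leq K$ on $D$ and
the monotonic circuit built so far computes $Kt+\varphi$ and $Kt-\varphi$ on $D$. By
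Lemmas~\ref{lem:rails} and~\ref{lem:digits}, we may start with the digits and the
constants $0$ and $1$ all $1$-represented.

Let $\varphi$ and $\psi$ be $K$-represented. Each of the following steps takes a constant
number of gates. For any $K'\geq K$, adding $\mulp(K'-K,t)$ to both gates makes $\varphi$
$K'$-represented. The identities of Lemma~\ref{lem:rails} make $-\varphi$,
$\varphi\wedge\psi$ and $\varphi\vee\psi$ $K$-represented. Adding corresponding gates
makes $\varphi+\psi$ $2K$-represented.

For the product, put $M=2^mK$ and $u=Kt=\mulp(K,t)$. On $D$, the values $u$,
$u\pm\varphi$ and $u\pm\psi$ lie in $[-M,M]$. For $y,z\in[-M,M]$ we have
\begin{align*}
P(y,z)&:=\mulp(y+M,z+M)=yz+M(y+z)+M^2,\\
Q(y)&:=\mulm(y-M,y-M)=-y^2+2My-M^2.
\end{align*}
Expanding gives
\[
P(u+\varphi,u+\psi)+P(u,u-\varphi)+P(u,u-\psi)=\varphi\psi+3u^2+6Mu+3M^2.
\]
Adding three copies of $Q(u)$ yields $12MKt+\varphi\psi$. Exchanging the gates
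$u+\varphi$ and $u-\varphi$ yields $12MKt-\varphi\psi$. Since $|\varphi\psi|\leq K^2$, the
product is $12MK$-represented.

Now let $K_0=1$ and $K_{j+1}=12\cdot2^mK_j^2$. By induction, polynomially many gates make
the first $j$ gates of the arithmetic circuit $K_j$-represented. All constants used have
SLPs of polynomial length.
\qed
\end{proof}

A loop through $Kt+\chi$ would simply diverge. The next proposition reduces the
coefficient of $t$ to $1$ without losing $\chi$.

\begin{proposition}\label{prop:arith}
From an arithmetic circuit whose output $\chi$ takes values in $\{0,1\}$, one can
construct in polynomial time a monotonic circuit that computes $t+\chi$ on $D$.
\end{proposition}
\begin{proof}
Take $K$ from Lemma~\ref{lem:prod}. For $0\leq i\leq m$ let
\[
p_i=2^i\lfloor t/2^i\rfloor,\qquad y_i=t+\chi+(K-1)p_i.
\]
Each $p_i$ is computed by $i$ applications of Lemma~\ref{lem:half} and one $\mulp$. We
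already have $y_0=Kt+\chi$, and we want $y_m=t+\chi$. For $i<m$ put $w_i=(K-1)2^i\geq0$
and $G_i=Kp_{i+1}+2^i$, which a monotonic circuit computes from $p_{i+1}$. It suffices to
prove that, on $D$,
\begin{equation}\label{eq:contract}
y_{i+1}=(y_i\wedge G_i)\vee(y_i-w_i).
\end{equation}
By definition,
\[
y_{i+1}=y_i-b_iw_i
\qquad\text{and}\qquad
G_i-y_{i+1}=2^i-(t-p_{i+1})-\chi.
\]
If $b_i=0$, then $t-p_{i+1}\leq2^i-1$. Hence $G_i\geq y_{i+1}=y_i$, and the right-hand
side of~\eqref{eq:contract} is $y_i$. If $b_i=1$, then $t-p_{i+1}\geq2^i$. Hence
$G_i\leq y_{i+1}=y_i-w_i$, and the right-hand side is $y_i-w_i$.
\qed
\end{proof}

\section{Interval Constraints}

\subsection{From circuits to constraint systems}

We encode an integer $v$ by the interval $\dn{v}$. Given a monotonic circuit with output
$g$, the system $\CS_g$ has a variable $T$ for the input and one variable for each gate. A
gate with variable $X$, whose arguments $y,z$ have variables $Y,Z$, contributes the
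following constraints:
\[
\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
c & X\sqsupseteq\dn{c} & y+c & X\sqsupseteq Y+\{c\}\\
y\wedge z & X\sqsupseteq Y\sqcap Z & y+z & X\sqsupseteq Y+Z\\
y\vee z & X\sqsupseteq Y,\ \ X\sqsupseteq Z\\[1mm]
\mulp(y,z) & \multicolumn{3}{@{}l}{X\sqsupseteq
  \bigl((Y\sqcup\{0\})\sqcap\Nat\bigr)\cdot\bigl((Z\sqcup\{0\})\sqcap\Nat\bigr)+\dn{0}}\\[1mm]
\mulm(y,z) & \multicolumn{3}{@{}l}{X\sqsupseteq
  -\bigl((Y\sqcap\dn{0})\cdot(Z\sqcap\dn{0})\bigr)}
\end{array}
\]
Nested expressions abbreviate a constant number of constraints on auxiliary variables. If
a constant $c$ is given by an SLP, we compute $\{c\}$ from $\{1\}$ with \op{add}, \op{neg}
and \op{mul}, and we use $\dn{c}=\{c\}+\dn{0}$. Finally we close the loop with
$T\sqsupseteq\dn{0}$ and $T\sqsupseteq X_g$, where $X_g$ is the variable of the output
gate.

\begin{lemma}\label{lem:loop}
In $\CS_g$ we have $\Lambda(T)=\dn{t^*}$, where $t^*$ is the least $t\in\Nat$ with
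$g(t)\leq t$. If there is no such $t$, then $\Lambda(T)=\Z$.
\end{lemma}
\begin{proof}
The constraints whose output is not $T$ are acyclic. For $t\in\Nat$, let $\rho_t$ be the
least valuation that satisfies them and maps $T$ to $\dn{t}$. By induction along the
circuit, $\rho_t$ maps the variable of each gate $v$ to $\dn{v(t)}$. For $\mulp$ this uses
$[0,a]\cdot[0,b]=[0,ab]$ for $a,b\geq0$. For $\mulm$ it uses $\dn{a}\cdot\dn{b}=\up{ab}$
for $a,b\leq0$.

If $g(t)\leq t$, then $\rho_t$ is a solution, so $\Lambda(T)\sqsubseteq\dn{t}$.
Conversely, $\Lambda(T)$ is either $\Z$ or $\dn{t}$ for some $t\in\Nat$. In the second
case $\rho_t\sqsubseteq\Lambda$, so $\dn{g(t)}\sqsubseteq\Lambda(X_g)\sqsubseteq\dn{t}$
and $g(t)\leq t$.
\qed
\end{proof}

\subsection{Solving systems with intersections}

Intersections are easier to handle once they are known to be nonempty. We therefore switch
on the constraints of a chosen set $L$ only when needed, in the way that~\cite{LS07}
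activates test constraints.

\begin{lstlisting}
Activate($(\X,C)$ : a constraint system, $L$ : a subset of $C$)
$A\leftarrow C\setminus L$
$\rho\leftarrow\Lambda_A$
while some constraint of $L\setminus A$ has a nonempty right-hand side under $\rho$
     add all such constraints to $A$
     $\rho\leftarrow\Lambda_A$
return $\rho$
\end{lstlisting}

The loop runs at most $|L|$ times, and $\rho$ only grows. On exit we have
$\rho=\Lambda_A\sqsubseteq\Lambda_C$, and $\rho$ satisfies the remaining constraints
because their right-hand sides are empty. So the algorithm returns $\Lambda_C$. Whenever
it has to compute $\Lambda_A$, it knows a \emph{seed}: a valuation
$\rho_0\sqsubseteq\Lambda_A$ under which every constraint of $A\cap L$ has a nonempty
right-hand side. The seed is the everywhere empty valuation at line~3, and the previous
$\rho$ at line~6.

\begin{proposition}\label{prop:fpt}
The least solution of a system of size $n$ and width $k$ can be computed with $O(4^kn^3)$
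operations.
\end{proposition}
\begin{proof}
Suppose first that the system has at most $k$ \op{meet} constraints in all, and let $L$ be
the set of them. Consider a set $A$ containing $j$ of them, with seed $\rho_0$. For each
$X\sqsupseteq Y\sqcap Z$ in $A$, fix an integer $c\in\rho_0(Y)\sqcap\rho_0(Z)$. Choose
$U,V\in\{Y,Z\}$ and replace the constraint by the two guards
\[
X\sqsupseteq U\sqcap\dn{c},\qquad X\sqsupseteq V\sqcap\up{c}.
\]
This gives $4^j$ systems without \op{meet}. The two guards imply the original constraint,
so the least solution of each of these systems lies above $\Lambda_A$.

Conversely, $\Lambda_A(Y)\sqcap\dn{c}$ and $\Lambda_A(Z)\sqcap\dn{c}$ both have maximum
$c$, so one contains the other. The smaller one is contained in
$\Lambda_A(Y)\sqcap\Lambda_A(Z)$ and hence in $\Lambda_A(X)$. The same holds for
$\up{c}$. Thus $\Lambda_A$ is a solution of one of the $4^j$ systems. It follows that
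$\Lambda_A$ is the pointwise intersection of their least solutions, which
Theorem~\ref{thm:LS} computes with $O(4^jn^3)$ operations. Since $j$ grows in every round,
\textsf{Activate} uses $O(4^kn^3)$ operations in total.

In general, solve the SCCs in topological order, and replace each solved variable by its
value. A \op{meet} with an operand in an earlier SCC becomes a \op{guard} or a \op{const}.
So each subsystem has at most $k$ \op{meet} constraints, and the sizes of the subsystems
add up to $n$.
\qed
\end{proof}

Two fragments are polynomial for every width. The first is the familiar case of energy
games. In such a game, two players move a token along the edges of a weighted graph. The
first player has an initial credit, each edge adds its weight to it, and she must keep it
nonnegative forever. We use three results.
\begin{itemize}
\item The minimal initial credits form the least vector $x$ over $\Nat\cup\{+\infty\}$ such
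that $x_u\geq x_v-w(u,v)$ holds for some edge $(u,v)$ at each vertex $u$ of the first
player, and for every edge at each vertex of the opponent. Finite credits are at most the
sum of the absolute values of the weights~\cite{BCDGR11}.
\item Whether a given credit suffices reduces in polynomial time to a mean-payoff
game~\cite{BFLMS08}.
\item Mean-payoff games with binary integer weights can be solved in polynomial
time~\cite[Theorem~1]{Com26}.
\end{itemize}
By binary search, minimal initial credits are thus computable in polynomial time. The
recent third result is used only through the next proposition.

\begin{proposition}\label{prop:energy}
The least solution of a system without \op{add}, \op{scale} and \op{mul} can be computed
in polynomial time.
\end{proposition}
\begin{proof}
Name the constants of guards, and run \textsf{Activate} with $L=C$. Consider a set $A$
with seed $\rho_0$. Variables that do not occur in $A$ are empty in $\Lambda_A$, and we
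drop them. After joining each right-hand side into its output once, we may assume that
$\rho_0$ is nonempty on all other variables.

Encode a nonempty interval $I$ by $I^+=\sup I$ and $I^-=-\inf I$, both in
$\Z\cup\{+\infty\}$. For valuations above $\rho_0$ every right-hand side is nonempty, so
the constraints \op{const}, \op{copy}, \op{neg}, \op{shift} and \op{meet} are respectively
equivalent to
\[
X^\pm\geq I^\pm,\quad X^\pm\geq Y^\pm,\quad X^\pm\geq Y^\mp,\quad
X^\pm\geq Y^\pm+I^\pm,\quad X^\pm\geq Y^\pm\wedge Z^\pm .
\]
Add the inequalities $X^\pm\geq\rho_0(X)^\pm$. The least solution of the resulting integer
system encodes $\Lambda_A$.

Subtract from all unknowns one integer that is below every $\rho_0(X)^\pm$, so that they
range over $\Nat\cup\{+\infty\}$. Write a finite bound $x\geq w$ as $x\geq x_0+w$, where
$x_0$ is a new unconstrained unknown. Write an inequality with an infinite constant as
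$x\geq x+1$. All inequalities now have the form $x\geq y+w$ with $w\in\Z$, or
$x\geq y\wedge z$. Make each unknown a vertex of the opponent, with a loop of weight $0$.
An inequality $x\geq y+w$ gives an edge from $x$ to $y$ of weight $-w$. An inequality
$x\geq y\wedge z$ gives an edge from $x$ to a new vertex of the first player, and edges
from there to $y$ and $z$, all of weight $0$. The minimal initial credits give the least
solution. By Lemma~\ref{lem:ends}, the endpoints of each $\Lambda_A$ have polynomial bit
length, so all these games have polynomial size.
\qed
\end{proof}

The second fragment has full multiplication and full intersection, but no sums.

\begin{proposition}\label{prop:mult}
The least solution of a system of size $n$ without \op{add} and \op{shift} can be computed
with $n^{O(1)}$ operations.
\end{proposition}
\begin{proof}
\emph{(Sketch; see Appendix~\ref{app:mult}).} A nonzero product is at least as large as
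its factors in absolute value. So the endpoints can be found in order of increasing
absolute value, in the spirit of Knuth's generalization of Dijkstra's
algorithm~\cite{Knu77}. The next one lies among $O(n^2)$ candidates, and a Kleene
iteration rounded to these candidates finds it.
\qed
\end{proof}

\subsection{The complexity of full intersection}

We use two standard results. Computing the lexicographically extreme satisfying assignment
of a Boolean formula is $\FP^{\NP}$-complete under metric reductions~\cite{Kre88}. The
Exponential Time Hypothesis (ETH) implies that 3-SAT with $m$ variables and $s$ clauses
cannot be solved in time $2^{o(m+s)}$~\cite{IPZ01}.

\begin{theorem}\label{thm:main}
The following hold for interval constraint systems with full intersection.
\begin{enumerate}
\item[$i)$] For systems without \op{mul}, safety is $\NP$-complete and computing the least
solution is $\FP^{\NP}$-complete. Hardness holds for systems made of \op{const},
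\op{copy}, \op{shift}, \op{meet} and a single constraint $X\sqsupseteq T+T$.
\item[$ii)$] For arbitrary systems, safety is $\NP^{\PosSLP}$-complete under
polynomial-time many-one reductions.
\item[$iii)$] Systems of size $n$ and width $k$ can be solved with $O(4^kn^3)$ operations.
Under ETH, safety cannot be decided in time $2^{o(k)}N^{O(1)}$ on inputs of length $N$,
even for the restricted systems of $i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$i)$ By Lemma~\ref{lem:ends}, the endpoints of $\Lambda$ have polynomial bit length. So we
can guess a valuation $\rho$ of that size and check that it is a solution with
$\rho(X)\sqsubseteq I$. Hence safety is in $\NP$. Binary search with safety queries
computes $\Lambda$ in $\FP^{\NP}$.

For hardness, take a Boolean circuit $\psi$ and the circuit $g$ of
Proposition~\ref{prop:bool}. The system $\CS_g$ has the stated form. By
Lemma~\ref{lem:loop}, $\Lambda(T)=\dn{t^*}$ for the least satisfying assignment $t^*$ of
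$\psi$, and $\Lambda(T)=\Z$ if there is none. In particular, $\psi$ is satisfiable if and
only if $\Lambda(T)\sqsubseteq\dn{2^m-1}$. Both hardness claims follow.

\smallskip
$ii)$ By Lemma~\ref{lem:ends}, the endpoints of $\Lambda$ have SLPs of polynomial length.
Guess a valuation whose endpoints are given by such SLPs. Checking a constraint, or the
inclusion in $I$, takes a constant number of arithmetic operations and comparisons on
endpoints. The oracle decides these comparisons.

For hardness, fix a language in $\NP^{\PosSLP}$ and an input $x$. There is a deterministic
polynomial-time machine with a $\PosSLP$ oracle such that $x$ is in the language if and
only if the machine accepts $(x,b)$ for some $b\in\{0,1\}^m$, with $m$ polynomial in
$|x|$. By padding, we may assume that the number of queries depends only on $|x|$, and
that every query is a well-formed SLP with exactly $\ell$ instructions, where $\ell$ also
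depends only on $|x|$.

We simulate the machine by an arithmetic circuit with input $b$. The bits of each query,
and the final decision, are computed from $b$ and the earlier answers by Boolean circuits
of polynomial size. These are arithmetic circuits. Let $\epsilon_{h,i,j,\circ}$ be the bit
indicating that instruction $h$ of the current query is $v_h:=v_i\circ v_j$. Then
\[
v_0=1,\qquad
v_h=\sum_{i,j<h}\ \sum_{\circ\in\{+,-,\times\}}\epsilon_{h,i,j,\circ}\cdot(v_i\circ v_j),
\]
and the answer to the query is $(v_\ell\vee0)\wedge1$. We obtain an arithmetic circuit of
polynomial size whose output $\chi$ is $0$ if the machine accepts and $1$ otherwise.
Proposition~\ref{prop:arith} gives a monotonic circuit $g$ with $g=t+\chi$ on $D$. By
Lemma~\ref{lem:loop}, $x$ is in the language if and only if
$\Lambda(T)\sqsubseteq\dn{2^m-1}$ in $\CS_g$.

\smallskip
$iii)$ The upper bound is Proposition~\ref{prop:fpt}. For a 3-CNF formula with $m$
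variables and $s$ clauses, the system in $i)$ has $O(m+s)$ constraints, hence width
$O(m+s)$, and its length is polynomial in $m+s$. An algorithm with the stated running time
would therefore solve 3-SAT in time $2^{o(m+s)}$.
\qed
\end{proof}

\begin{corollary}
If systems with full intersection can be solved with a number of operations polynomial in
the input length, then $\PT^{\PosSLP}=\NP^{\PosSLP}$. If the systems of
Theorem~\ref{thm:main}~$i)$ can be solved in polynomial time, then $\PT=\NP$.
\end{corollary}

\begin{remark}
Without \op{mul}, deciding whether a given solution is the least one is
$\mathrm{coNP}$-complete. A negative answer is certified by $\Lambda$. For hardness, take
the least solution of the system in $i)$ that maps $T$ to $\Z$. It is obtained by one pass
through the circuit, and it equals $\Lambda$ exactly when $\psi$ is unsatisfiable. So
optimality has no short certificates unless $\NP=\mathrm{coNP}$.
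\end{remark}

It remains to put the cases together. Let $\mathcal{O}$ be any subset of
\[
\{\op{neg},\op{shift},\op{scale},\op{guard},\op{add},\op{mul},\op{meet}\}.
\]
An \emph{$\mathcal{O}$-system} uses only \op{const}, \op{copy} and the kinds in
$\mathcal{O}$.

\begin{theorem}\label{thm:dich}
Safety of $\mathcal{O}$-systems is $\NP$-hard if $\mathcal{O}$ contains one of the sets
\[
\{\op{meet},\op{add}\},\qquad
\{\op{meet},\op{shift},\op{scale}\},\qquad
\{\op{meet},\op{shift},\op{mul}\}.
\]
In every other case, the least solution of an $\mathcal{O}$-system can be computed with a
number of operations polynomial in the input length.
\end{theorem}
\begin{proof}
Start from the systems of Theorem~\ref{thm:main}~$i)$. For the first set, name the
constants of the shifts. For the second, replace $X\sqsupseteq T+T$ by
$X\sqsupseteq\{2\}\cdot T$, which also maps $\dn{t}$ to $\dn{2t}$. For the third, name the
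constant $\{2\}$ as well.

Now let $\mathcal{O}$ contain none of the three sets. If $\op{meet}\notin\mathcal{O}$,
apply Theorem~\ref{thm:LS}. Otherwise $\op{add}\notin\mathcal{O}$. If
$\op{shift}\in\mathcal{O}$, then \op{scale} and \op{mul} are absent, and
Proposition~\ref{prop:energy} applies. If $\op{shift}\notin\mathcal{O}$, then
Proposition~\ref{prop:mult} applies.
\qed
\end{proof}

\section{Conclusion and Future Work}

The restriction to constant intersections in the cubic-time theorem of Leroux and Sutre
cannot be dropped, unless complexity classes collapse. Each intersection of variables
inside an SCC can be paid for with a factor of four, and under ETH the total cost must be
exponential in their number. Once intersections and translations are available, a single
doubling takes the problem from mean-payoff games to $\NP$-completeness.

\medskip

We have not lowered the exponent $3$ for systems of width $0$, and we do not know whether
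the base $4$ is optimal. For the fragments that contain \op{meet}, \op{shift} and
\op{mul} but not \op{add}, we have only placed safety between $\NP$ and
$\NP^{\PosSLP}$.

\appendix

\section{Proof of Lemma~\ref{lem:ends}}\label{app:ends}

Let $\rho_0$ be the everywhere empty valuation. Let $\rho_{i+1}(X)$ be the join of
$\rho_i(X)$ and of the right-hand sides, under $\rho_i$, of the constraints with output
$X$. By induction $\rho_i\sqsubseteq\Lambda$. The union of the chain $(\rho_i)$ is a
solution, because membership in a right-hand side is witnessed by finitely many elements
of the operands. So this union is $\Lambda$. The \emph{rank} of an endpoint $e$ of
$\Lambda(X)$ is the least $i$ with $e\in\rho_i(X)$. List the endpoints by increasing rank.

Let $e$ be an endpoint of $\Lambda(X)$ of rank $i$. If the least interval containing a set
$S\subseteq\Lambda(X)$ contains $e$, then $e\in S$, since $e$ is extreme in $\Lambda(X)$.
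So $e$ is produced directly by a constraint with output $X$. That is, $e$ belongs to the
constant of a \op{const}, or
\[
e=a,\qquad e=-a,\qquad e=a+b,\qquad e=ab,\qquad\text{or}\qquad e=a=b
\]
for a \op{copy}, \op{neg}, \op{add}, \op{mul} or \op{meet} respectively, where
$a\in\rho_{i-1}(Y)$ and $b\in\rho_{i-1}(Z)$ are elements of the operands. We may assume
$e\neq0$.

For a \op{const}, the constant is contained in $\Lambda(X)$, so $e$ is one of its
endpoints.

For a \op{copy}, \op{neg}, \op{add} or \op{mul}, suppose that $a$ is not an endpoint of
$\Lambda(Y)$. Then $a-1$ and $a+1$ lie in $\Lambda(Y)$. Substituting them for $a$ gives
elements of $\Lambda(X)$ strictly on both sides of $e$; for a product this uses $b\neq0$.
This is impossible. Hence $a$ is an endpoint of $\Lambda(Y)$, and its rank is less than
$i$. The same argument applies to $b$.

For a \op{meet}, one of $e-1$ and $e+1$ lies outside $\Lambda(X)$, hence outside
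$\Lambda(Y)$ or $\Lambda(Z)$. So $e$ is an endpoint of $\Lambda(Y)$ or of $\Lambda(Z)$,
and there its rank is less than $i$.
\qed

\section{Proof of Proposition~\ref{prop:mult}}\label{app:mult}

Name all constant operands, and run \textsf{Activate} with $L$ the set of \op{meet}
constraints. It then suffices to compute $\Lambda$ for a system of \op{const}, \op{copy},
\op{neg}, \op{mul} and \op{meet} constraints in which every \op{meet} has a nonempty
right-hand side under $\Lambda$.

\paragraph{Rounded solutions. }
Let $V$ be a finite set of integers. The intervals whose endpoints all lie in $V$ include
$\emptyset$ and $\Z$, and they are closed under intersection. So there is a least solution
$\Lambda^V$ made of such intervals, and $\Lambda\sqsubseteq\Lambda^V$. It is computed by
Kleene iteration, rounding each interval outward to the least interval of this kind that
contains it. Each variable grows $O(|V|+1)$ times, so the number of operations is
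polynomial in $n$ and $|V|$.

\paragraph{Truncation. }
For $\theta\in\Nat$ put $\pi(x)=(x\wedge(\theta+1))\vee(-\theta-1)$ and
$R_\theta(I)=\pi^{-1}(\pi(I))$. This is an interval containing $I$, and it depends
monotonically on $I$. Every endpoint of $I$ of absolute value at most $\theta$ is an
endpoint of $R_\theta(I)$ on the same side. The only other possible endpoints of
$R_\theta(I)$ are $\pm(\theta+1)$.

We claim that $X\mapsto R_\theta(\Lambda(X))$ is a solution. This is clear for \op{const},
\op{copy} and \op{neg}. For \op{mul}, note that $\pi(ab)=\pi(\pi(a)\pi(b))$ for all
integers $a,b$. Indeed, this is trivial if a factor is zero or if $\pi$ fixes both
factors. Otherwise $ab$ and $\pi(a)\pi(b)$ have the same sign, and both have absolute value
at least $\theta+1$. Hence $R_\theta(I)\cdot R_\theta(J)\sqsubseteq R_\theta(I\cdot J)$.

For \op{meet}, let $I\sqcap J\neq\emptyset$ and $x\in R_\theta(I)\sqcap R_\theta(J)$. The
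three intervals $I$, $J$ and $\pi^{-1}(\pi(x))$ meet pairwise, so they have a common
element. Hence $x\in R_\theta(I\sqcap J)$. This proves the claim, and it has the following
consequence.

\begin{quote}
$(*)$ Suppose that $V$ contains $\pm(\theta+1)$ and all endpoints of $\Lambda$ of absolute
value at most $\theta$. Then
$\Lambda(X)\sqsubseteq\Lambda^V(X)\sqsubseteq R_\theta(\Lambda(X))$ for all $X$. In
particular, these endpoints are also endpoints of $\Lambda^V$.
\end{quote}

\paragraph{The algorithm. }
Let $B$ consist of $0$ and the absolute values of the endpoints of the constants. Put
$E_0=\emptyset$. For $j=1,\ldots,2|\X|$ compute
\[
W_j=B\cup E_{j-1}\cup\{ab \mid a,b\in E_{j-1}\},
\qquad
V_j=\{\pm w,\ \pm(w+1) \mid w\in W_j\},
\]
and let $E_j$ be the set of absolute values of the endpoints of $\Lambda^{V_j}$. Return the
last $\Lambda^{V_j}$. Since $|E_j|\leq2|\X|$, we have $|V_j|=O(n^2)$, and the total number
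of operations is polynomial in $n$.

\paragraph{Correctness. }
If $\Lambda$ has no endpoints, then $\Lambda^V=\Lambda$ for every $V$. Otherwise let
$\mu_1<\cdots<\mu_r$ be the absolute values of its endpoints, where $r\leq2|\X|$. Consider
the first endpoint of absolute value $\mu_j$ in the list of Lemma~\ref{lem:ends}. It is not
of type $ii)$, and there are no sums. If it is a nonzero product, then its factors have
absolute value at most $\mu_j$, and in fact less than $\mu_j$ because they come earlier in
the list. So either $\mu_j\in B$, or $\mu_j=\mu_a\mu_b$ with $a,b<j$.

We show by induction on $j\geq1$ that $W_j$ and $E_j$ contain
$\mu_1,\ldots,\mu_{j\wedge r}$. The set $W_j$ contains those with index less than $j$,
since $E_{j-1}$ does. If $j\leq r$, it also contains $\mu_j$, by the previous paragraph.
Then $(*)$ with $\theta=\mu_{j\wedge r}$ gives the claim for $E_j$.

In the last round $j\geq r$, so $(*)$ applies with $\theta=\mu_r$. For this $\theta$ we
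have $R_\theta(\Lambda(X))=\Lambda(X)$ for all $X$. Hence $\Lambda^{V_j}=\Lambda$.
\qed

\end{document}
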